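\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{conv}[teo]{Convention}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ic}{\mathscr{I}}
\newcommand{\ph}{\varphi}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A presentation of a cocompact lattice in $\Sp(2,1)$]{Presentations of the smallest lattice in $\Sp(2,1)$ and of a closed quaternionic hyperbolic manifold group}
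\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine a presentation of the lattice of smallest covolume in $\Sp(2,1)$, which is cocompact and defined over the icosian ring. It has $6$ generators and $21$ relators of length at most $10$. We deduce an explicit, though very long, presentation of the fundamental group of a closed quaternionic hyperbolic $8$-manifold, answering a question of Caprace. We let the lattice act on a complex of triangles and pentagons, and then show that this complex is simply connected by means of a height function and the geometry of the $600$-cell. The lattice turns out to be generated by four reflections. A cocompact reflection group in $\Sp(3,1)$ is obtained in an appendix.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The cocompact lattices in $\Sp(n,1)$, $n\ge 2$, are among the basic examples of geometric group theory. They act cocompactly on the quaternionic hyperbolic space $\mathbf H^n_\HH$, so they are Gromov hyperbolic, and by Kostant's theorem~\cite{kostant} they have Kazhdan's property~(T). The torsion-free ones with $n=2$ are the fundamental groups of closed negatively curved manifolds of dimension~$8$. These groups are easy to define arithmetically, but the definition does not supply generators and relations. Caprace~\cite[\S1]{caprace} observed that no explicit presentation of the fundamental group of such an $8$-manifold seemed to be known, and raised the problem of finding one.

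There has been progress on two neighboring questions. On the one hand, explicit presentations of infinite hyperbolic groups with property~(T) have been obtained from two-dimensional complexes with expanding links, by Ballmann--\'Swi\k{a}tkowski~\cite{BS}, Caprace~\cite{caprace}, and Caprace--Conder--Kaluba--Witzel~\cite{CCKW}, among others. Being two-dimensional, these groups are not lattices in $\Sp(n,1)$. On the other hand, some \emph{non-cocompact} lattices in $\Sp(n,1)$ are well understood. Allcock~\cite{allcock1,allcock2} constructed lattices generated by reflections for $n=2,3,5,7$ (see also~\cite{MPP}), and Mark--Paupert~\cite{MP} found by computer a presentation of the Hurwitz modular group acting on $\mathbf H^2_\HH$. These works all make essential use of a cusp.

In this paper we treat a cocompact lattice. Let $\ph=(1+\sqrt5)/2$, and consider the unit quaternions
$$
\alpha=\tfrac12(\ph+\ph^{-1}i+j),\qquad \beta=\tfrac12(1+i+j+k).
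$$
They generate the binary icosahedral group $U$, whose $\ZZ[\ph]$-span is the icosian ring $\Ic$. We write $\Delta_n\subset\GL_{n+1}(\Ic)$ for the group preserving the hermitian form
\begin{equation}\label{E:form}
\langle x,z\rangle=-\ph\,\bar x_0z_0+\bar x_1z_1+\dots+\bar x_nz_n .
\end{equation}
This is a cocompact lattice in $\Sp(n,1)$. Emery--Kim~\cite[Thm.~3, Cor.~2]{EK} proved that $\Delta:=\Delta_2$ has the smallest covolume among all lattices in $\Sp(2,1)$. (Their form has $-\ph^{-1}$ in place of $-\ph$; the two differ by rescaling $x_0$ by a unit.) The group $\Delta$ contains the matrices
\begin{gather*}
a_0=\diag(\alpha,1,1),\quad b_0=\diag(\beta,1,1),\quad a_1=\diag(1,\alpha,1),\quad b_1=\diag(1,\beta,1),\\
s=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
r=\begin{pmatrix}\ph&-1&0\\ \ph&-\ph&0\\0&0&1\end{pmatrix}.
\end{gather*}
With the abbreviations $a_2=sa_1s$ and $b_2=sb_1s$, our main result reads:

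\begin{teo}\label{teo:main}
The lattice $\Delta$ is generated by $a_0,b_0,a_1,b_1,s,r$, and the following $21$ relations are defining relations:
\begin{equation}\label{E:rels}
\renewcommand*{\arraystretch}{1.25}
\begin{array}{c|l}
\mathrm{(R1)}& a_0^5=b_0^3=(a_0b_0)^2,\qquad a_1^5=b_1^3=(a_1b_1)^2\\
\mathrm{(R2)}& [a_0,a_1]=[a_0,b_1]=[a_0,s]=[b_0,a_1]=[b_0,b_1]=[b_0,s]=1\\
\mathrm{(R3)}& s^2=[a_1,a_2]=[a_1,b_2]=[b_1,b_2]=1\\
\mathrm{(R4)}& r^2=[r,a_0a_1]=[r,b_0b_1]=[r,a_2]=[r,b_2]=1\\
\mathrm{(R5)}& (ra_1)^3a_0a_1=1,\qquad (rs)^5=1
\end{array}
\end{equation}
Moreover, the four reflections $a_1,b_1,s,r$ already generate $\Delta$.
\end{teo}

\begin{conv}
A \emph{reflection} is a nontrivial isometry fixing pointwise the orthogonal complement of a vector of positive norm. It need not have order two.
\end{conv}

\begin{rem}
The relations (R1)--(R3) define the finite group $U\times(U\wr S_2)$. The only new ingredient needed to obtain $\Delta$ is thus the involution $r$. It centralizes a subgroup $U\times U$ by (R4), and it satisfies the two relations (R5), which come from a triangle and a pentagon in $\mathbf H^2_\HH$.
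\end{rem}

\begin{rem}
Caprace's question concerns manifolds, while $\Delta$ has torsion. In Theorem~\ref{teo:manifold} we pass to the principal congruence subgroup of level $\sqrt5$, which is torsion-free. The resulting presentation is completely explicit, but it is far from short: its generators and relators are indexed by the elements of the finite group $\Sp_6(\FF_5)$. We do not know a short presentation of a torsion-free cocompact lattice in $\Sp(2,1)$.
\end{rem}

\begin{rem}
As far as we know, no cocompact lattice in $\Sp(n,1)$, $n\geq2$, was previously known to be generated by reflections. A second example, with $n=3$, is given in Appendix~\ref{sec:three}. We do not obtain relations in that case.
\end{rem}

Our approach combines several classical ideas. A presentation of a group can be read off from an action on a simply connected space (Macbeath~\cite{macbeath}, Brown~\cite{brown}). Simple connectivity can in turn be proved by removing the highest vertices of a loop one at a time, as in Whitehead's peak reduction~\cite{whitehead} or the Morse theory of Bestvina--Brady~\cite{BB}. For Lorentzian lattices, lowering a height by reflections is the method by which Conway~\cite{conway} and Allcock~\cite{allcock1} found generators, and the real version of the form~\eqref{E:form} is the one with which Bugaenko~\cite{bugaenko} constructed compact Coxeter polytopes.

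What is special to our situation is the way the peaks are removed. Each vertex of our complex has $240$ neighbors, arranged in two $600$-cells. Two lower neighbors in the same $600$-cell are easily connected. To pass from one $600$-cell to the other one has to go around a pentagon, and this pentagon must be chosen with some care. The main point of the paper is that the $120$ elements of $U$ are dense enough in the sphere $S^3$ for a good choice to exist (Lemma~\ref{L:pentagon}). Consequently we never need a fundamental domain, and the only numerical work is a table of fifteen numbers.

The paper is organized as follows. In Section~\ref{sec:prelim} we recall the facts on icosians that we need and define the complex $X$. In Sections~\ref{sec:conn} and~\ref{sec:simply} we prove that $X$ is connected and simply connected. Theorem~\ref{teo:main} is deduced in Section~\ref{sec:pres}, and the manifold is discussed in Section~\ref{sec:manifold}. The elementary estimate behind Lemma~\ref{L:pentagon} is proved in Appendix~\ref{sec:estimate}, and Appendix~\ref{sec:three} deals with $\Sp(3,1)$.

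\section{Preliminaries}\label{sec:prelim}

In this section we introduce the two geometric objects of the paper, the $600$-cell and the complex $X$.

\subsection{Notation and conventions}
Scalars act on column vectors from the right, and matrices from the left. We identify $\HH$ with Euclidean $4$-space, with inner product $y\cdot z=\Re(y\bar z)$. The Galois conjugate of $t\in\ZZ[\ph]$ is denoted $t'$. We use the identities $\ph^2=\ph+1$, $\ph^3=2\ph+1$, $\ph^4=3\ph+2$ and $\ph'=-\ph^{-1}$ without comment.

\subsection{The icosians and the $600$-cell}
The following facts are classical; see \cite[Ch.~8, \S2]{CS}, \cite[\S6.5]{CM} and \cite[Ch.~VIII]{coxeter}.
\begin{enumerate}
\item[(I1)] The group $U$ has order $120$, with defining relations $\alpha^5=\beta^3=(\alpha\beta)^2$. Its elements of real part $\ph/2$ form a single conjugacy class, which generates $U$.
\item[(I2)] The ring $\Ic$ is an order in a totally definite quaternion algebra over $\QQ(\sqrt5)$. In particular, for $0\ne x\in\Ic$ the norm $|x|^2$ is a totally positive element of $\ZZ[\ph]$. It equals $1$ exactly when $x\in U$.
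\item[(I3)] The set $U$ is the vertex set of a regular $600$-cell, a convex polytope whose facets are tetrahedra. Two vertices span an edge exactly when their inner product is $\ph/2$.
\end{enumerate}

We will need to know how well $U$ approximates an arbitrary direction. Set
$$
\kappa:=\ph^2/\sqrt8=0.92561\ldots,\qquad\text{so that}\qquad \kappa>\cos 22.25^\circ=0.92554\ldots
$$

\begin{lem}[The covering radius]\label{L:cover}
For every $y\in\HH$ there is $u\in U$ with $\Re(uy)\ge\kappa|y|$.
\end{lem}

\begin{proof}
Assume $|y|=1$, and write $y=\sum t_ju_j$, where $t_j\ge0$ and $u_1,\dots,u_4$ are the vertices of a facet. By (I3), the sum $c=\sum u_j$ satisfies $c\cdot u_j=1+3\ph/2=\ph^4/2$ and $|c|^2=2\ph^4$. Hence $c\cdot y\le|c|$ gives $\sum t_j\le1/\kappa$. Since $\sum t_j(u_j\cdot y)=1$, some $j$ has $u_j\cdot y\ge\kappa$, and we take $u=\bar u_j$.
\end{proof}

\subsection{Vectors of norm $-\ph$}
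Let $x\in\Ic^{n+1}$ satisfy $\langle x,x\rangle=-\ph$. Then $x_0\neq0$, and we put
$$
N:=|x_0|^2,\qquad y_i:=x_ix_0^{-1}\quad(1\le i\le n).
$$
The norm condition becomes
\begin{equation}\label{E:sum}
|y_1|^2+\dots+|y_n|^2=\ph\,(1-1/N)<\ph .
\end{equation}
We will repeatedly use that a unit of $\ZZ[\ph]$ is never a sum of two or more totally positive elements of $\ZZ[\ph]$, because such a sum has field norm greater than $1$.

\begin{lem}[The first values of $N$]\label{L:gap}
The number $N$ belongs to a sequence $1<\ph^2<2\ph^2<\ph^4<\cdots$ tending to infinity. Moreover:
\begin{enumerate}
\item if $N=1$, then $x_1=\dots=x_n=0$;
\item if $N=\ph^2$ or $N=2\ph^2$, then exactly one of $x_1,\dots,x_n$ is nonzero;
\item if at least two of $x_1,\dots,x_n$ are nonzero, then $\sum|y_i|^2\ge1+\ph^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S=\sum_{i\ge1}|x_i|^2=\ph(N-1)$. If $S=0$, then $N=1$, and conversely. Otherwise $S$ and $N$ are totally positive, so that $0<N'<1<N$. Writing $N=l+m\ph$ with $l,m\in\ZZ$, this means that $m\ge1$ and $l=\lceil m/\ph\rceil$. These values increase with $m$, and for $m=1,2,3$ they are $\ph^2$, $2\ph^2$, $\ph^4$. In the first two cases $S$ equals $\ph^2$ and $\ph^4$ respectively, which are units; this gives (2). In the situation of (3) we therefore have $N\ge\ph^4$, and~\eqref{E:sum} is at least $\ph-\ph^{-3}=1+\ph^{-2}$.
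\end{proof}

\subsection{The relations}\label{S:rels}
From here until the end of Section~\ref{sec:manifold} we take $n=2$. Let $M\subset\Delta$ be the group generated by $s$ and the diagonal matrices with entries in $U$. Thus $M\cong U\times(U\wr S_2)$, and by (I1) the relations (R1)--(R3) are defining relations for $M$ on the generators $a_0,b_0,a_1,b_1,s$. The subgroup
$$
E:=\{\diag(u,u,u'): u,u'\in U\}=\langle a_0a_1,\ b_0b_1,\ a_2,\ b_2\rangle
$$
has index $240$ in $M$.

The real matrices $r$ and $s$ are the reflections $x\mapsto x-e\langle e,x\rangle$ in the vectors $e=(\ph^{-1},\ph,0)$ and $e=(0,1,-1)$. These have norm $2$ and inner product $\ph=2\cos(\pi/5)$. Hence $r^2=(rs)^5=1$. As $r$ is real and block diagonal, it centralizes $E$.

Finally, let $\zeta\in U$ have real part $\ph/2$, and identify $\RR[\zeta]$ with $\CC$ so that $\zeta=e^{\pi i/5}$. The upper left $2\times2$ block of $r\cdot\diag(1,\zeta,1)$ has trace $T=\ph(1-\zeta)=\zeta^{-2}$ and determinant $-\zeta=T^2$. By Cayley--Hamilton its cube is the scalar $-T^3=\zeta^{-1}$, that is,
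\begin{equation}\label{E:cube}
\bigl(r\cdot\diag(1,\zeta,1)\bigr)^3=\diag(\zeta^{-1},\zeta^{-1},1).
\end{equation}
Taking $\zeta=\alpha$, we see that all the relations~\eqref{E:rels} hold in $\Delta$.

\subsection{The complex $X$}\label{S:complex}
For $x\in\Ic^3$ of norm $-\ph$, we write $[x]$ for its class modulo right multiplication by $U$. The \emph{vertices} of $X$ are the points of the $\Delta$-orbit of
$$
o:=[1,0,0].
$$
The stabilizer of $o$ is $M$. Indeed, an element fixing $o$ preserves the orthogonal complement $\Ic^2$, and a vector of norm $1$ in $\Ic^2$ has a single nonzero coordinate, which lies in $U$.

We define a symmetric $\Delta$-invariant function on pairs of vertices by
$$
h([x],[z]):=|\langle x,z\rangle|/\ph,\qquad\text{so that}\qquad h(o,[x])=|x_0|.
$$
Two vertices are joined by an \emph{edge} when $h=\ph$. By Lemma~\ref{L:gap}(2) and (I2), every neighbor of $o$ is one of the $240$ classes
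\begin{equation}\label{E:nbrs}
n_1(u):=[\ph,\ph\bar u,0],\qquad n_2(u):=[\ph,0,\ph\bar u]\qquad(u\in U).
\end{equation}
These form a single $M$-orbit, which contains $ro=n_1(1)$. So they are exactly the neighbors of $o$.

By (R5), the vertices $(ra_1)^jo$ form a cycle of length three, and the vertices $(rs)^jo$ form a cycle of length five. Explicitly, these two \emph{standard cycles} are
\begin{gather*}
o,\quad n_1(1),\quad n_1(\alpha);\\
o,\quad n_1(1),\quad[\ph^2,\ph^2,\ph],\quad[\ph^2,\ph,\ph^2],\quad n_2(1).
\end{gather*}
We complete the definition of $X$ by attaching a $2$-cell along each $\Delta$-translate of a standard cycle.

\begin{lem}[The cells at $o$]\label{L:cells}
The following cycles bound $2$-cells of $X$:
\begin{enumerate}
\item the triangle $o,\ n_i(u),\ n_i(u')$, whenever $u,u'$ are adjacent in the $600$-cell;
\item for any $u_1,u_2\in U$, the pentagon $o,\ n_1(u_1),\ P_1,\ P_2,\ n_2(u_2)$, where
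$$
P_1=[\ph^2,\ph^2\bar u_1,\ph\bar u_2],\qquad P_2=[\ph^2,\ph\bar u_1,\ph^2\bar u_2].
$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Using $s$, we may assume $i=1$. The matrix $\diag(m_0,m_1,1)\in M$ takes $n_1(t)$ to $n_1(m_0t\bar m_1)$. By (I1) and (I3) we can choose $m_0$ with $m_0\alpha\bar m_0=u'\bar u$, and then $m_1$ with $m_0\bar m_1=u$. This matrix takes the standard triangle to the given one.

(2) Apply $\diag(1,\bar u_1,\bar u_2)$ to the standard pentagon.
\end{proof}

\section{The topology of $X$, part I: connectedness}\label{sec:conn}

We study $X$ through the \emph{height} $H(v):=h(o,v)$. By Lemma~\ref{L:gap} only finitely many heights lie below any given bound, and $o$ is the unique vertex of minimal height. In this section we show that $H$ has no other local minimum, which yields generators for $\Delta$.

\subsection{The height near a vertex}\label{S:local}
Let $v\ne o$ be a vertex. Choose $g\in\Delta$ with $gv=o$, and write $go=[x]$. We use $g$ to label the vertices near $v$ by those near $o$. Thus $v$ receives the label $o$, its neighbors receive the labels $n_i(u)$, and the vertex with label $z$ has height $h(z,[x])$. In particular $H(v)=|x_0|>1$.

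With $y_i=x_ix_0^{-1}$ as before, and $w_i:=u_iy_i$, we read off from~\eqref{E:form} the heights of the vertices in Lemma~\ref{L:cells}:
\begin{equation}\label{E:heights}
\renewcommand*{\arraystretch}{1.3}
\begin{array}{c|ccc}
\text{label}&n_i(u)&P_1&P_2\\\hline
\text{height}/H(v)&|\ph-uy_i|&|\ph^2-\ph w_1-w_2|&|\ph^2-w_1-\ph w_2|
\end{array}
\end{equation}

\subsection{The existence of a lower neighbor}

\begin{pro}[Connectedness]\label{P:conn}
Every vertex $v\ne o$ has a neighbor of strictly smaller height. Consequently $X$ is connected.
\end{pro}

This rests on the following lemma.

\begin{lem}\label{L:descent}
If $y\in\HH$ satisfies $1/2<|y|^2<\ph$, then $|\ph-uy|<1$ for some $u\in U$.
\end{lem}

\begin{proof}
For $u$ as in Lemma~\ref{L:cover} we have
\[
|\ph-uy|^2-1\le|y|^2-2\ph\kappa|y|+\ph=\bigl(|y|-1/\sqrt2\,\bigr)\bigl(|y|-\sqrt2\,\ph\bigr)<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:conn}]
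We use the notation of \S\ref{S:local}. If only one $y_i$ is nonzero, then $|y_i|^2\ge\ph(1-\ph^{-2})=1$ by~\eqref{E:sum} and Lemma~\ref{L:gap}. If both are nonzero, the larger one has $|y_i|^2\ge(1+\ph^{-2})/2$ by Lemma~\ref{L:gap}(3). In both cases Lemma~\ref{L:descent} and~\eqref{E:heights} provide a lower neighbor. Iterating, we reach $o$ after finitely many steps.
\end{proof}

\begin{cor}[Generators]\label{C:gens}
The group $\Delta$ is generated by the reflections $a_1,b_1,s,r$.
\end{cor}

\begin{proof}
The orbit of $o$ under $\langle M,r\rangle$ contains all the neighbors of each of its points. By Proposition~\ref{P:conn} it contains every vertex, and since $M$ is the stabilizer of $o$ we get $\Delta=\langle M,r\rangle$. The group generated by the four reflections contains all $\diag(1,u,u')$ with $u,u'\in U$. By~\eqref{E:cube} and (I1) it also contains all $\diag(u,u,1)$. Hence it contains $M$.
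\end{proof}

\section{The topology of $X$, part II: simple connectivity}\label{sec:simply}

The second step is to show that a path can be pushed off any of its peaks. We first state the local result and treat its two cases, and then apply it to loops.

\begin{pro}[Removing a peak]\label{P:peak}
Let $v\ne o$ be a vertex, and let $v',v''$ be neighbors of $v$ of height at most $H(v)$. Then the path $v',v,v''$ is homotopic in $X$, with fixed endpoints, to an edge path whose interior vertices all have height strictly less than $H(v)$.
\end{pro}

We label the vertices near $v$ as in \S\ref{S:local}. The neighbors of $v$ then fall into two families $n_1(U)$ and $n_2(U)$. If the $i$-th family contains a vertex of height at most $H(v)$, then $|\ph-uy_i|\le1$ for some $u$, and therefore
\begin{equation}\label{E:lower}
|y_i|\ge\ph-1=\ph^{-1}.
\end{equation}

\subsection{Neighbors in the same family}\label{S:same}
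Suppose that $y_i\ne0$. Since
$$
|\ph-uy_i|^2=\ph^2+|y_i|^2-2\ph\Re(uy_i),
$$
the height of $n_i(u)$ is a strictly decreasing function of the nonzero linear functional $u\mapsto\Re(uy_i)$. We call $u\in U$ \emph{optimal for $y_i$} if it maximizes this functional on $U$.

On a convex polytope, a vertex which does not maximize a linear functional has a neighbor at which the functional is strictly larger. Thus any $u\in U$ is joined to an optimal element by an edge path of the $600$-cell, possibly of length zero, along which the height of $n_i(\cdot)$ strictly decreases. The optimal elements are the vertices of a proper face, which is a simplex, so any two of them are equal or adjacent.

\begin{proof}[Proof of Proposition~\ref{P:peak} when $v'=n_i(u')$ and $v''=n_i(u'')$]
Descend from $u'$ and from $u''$ to optimal elements as above, and join these by an edge if they are distinct. Applying $n_i$, we obtain an edge path from $v'$ to $v''$. Each interior vertex is strictly lower than $v'$ or $v''$, hence strictly lower than $v$. By Lemma~\ref{L:cells}(1), each edge of this path spans a $2$-cell together with $v$, which gives the homotopy.
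\end{proof}

\subsection{Neighbors in different families}
Here we need a pentagon whose other vertices lie below $v$. It is provided by the next lemma, whose proof is a direct estimate and is given in Appendix~\ref{sec:estimate}.

\begin{lem}[The pentagon estimate]\label{L:pentagon}
Let $y_1,y_2\in\HH$ satisfy
$$
\ph^{-1}\le|y_1|\le|y_2|,\qquad 1+\ph^{-2}\le|y_1|^2+|y_2|^2\le\ph .
$$
Let $u_1\in U$ be optimal for $y_1$, and put $w_1=u_1y_1$. Then there is $u_2\in U$ such that $w_2=u_2y_2$ satisfies
$$
|\ph-w_2|<1,\qquad|\ph^2-\ph w_1-w_2|<1,\qquad|\ph^2-w_1-\ph w_2|<1 .
$$
\end{lem}

\begin{rem}
We do not take $u_2$ to be optimal for $y_2$. Instead we aim $w_2$ slightly away from the real axis, on the side opposite to $w_1$, so that the imaginary parts of $w_1$ and $w_2$ cannot reinforce each other too much.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{P:peak} when $v'$ and $v''$ lie in different families]
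Replacing $g$ by $sg$ and reversing the path if necessary, we may assume that $|y_1|\le|y_2|$, that $v'\in n_1(U)$, and that $v''\in n_2(U)$. By~\eqref{E:lower}, \eqref{E:sum} and Lemma~\ref{L:gap}(3), the hypotheses of Lemma~\ref{L:pentagon} hold.

Descend from $v'$, as in \S\ref{S:same}, to a vertex $n_1(u_1)$ with $u_1$ optimal. This vertex is either $v'$ itself or is strictly lower than $v$. Choose $u_2$ by Lemma~\ref{L:pentagon}, and continue along
$$
n_1(u_1),\quad P_1,\quad P_2,\quad n_2(u_2).
$$
By~\eqref{E:heights} the last three vertices are strictly lower than $v$. By Lemma~\ref{L:cells}(2) this piece is homotopic to the path $n_1(u_1),v,n_2(u_2)$. Finally, join $n_2(u_2)$ to $v''$ using the case already proved. Each of the three pieces is homotopic to the path joining its endpoints through $v$, so their concatenation is the required path.
\end{proof}

\subsection{Putting the two cases together}

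\begin{pro}[Simple connectivity]\label{P:simply}
The complex $X$ is simply connected.
\end{pro}

\begin{proof}
Consider a nonconstant closed edge path based at $o$. Let $H_{\max}$ be the greatest height along it, and let $m$ be the number of times this height is attained. Choose an occurrence of a vertex $v$ of height $H_{\max}$. Then $v\ne o$, and the preceding and following vertices have height at most $H(v)$. By Proposition~\ref{P:peak} we can remove this occurrence by a homotopy, at the cost of inserting only vertices of smaller height. This lowers the pair $(H_{\max},m)$ in the lexicographic order. As the set of heights is well ordered, the process ends at the constant path.
\end{proof}

\section{The presentation of the lattice $\Delta$}\label{sec:pres}

It remains to translate Proposition~\ref{P:simply} into algebra. This is an instance of Brown's theorem~\cite{brown}; since the direct argument is short, we include it.

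\begin{proof}[Proof of Theorem~\ref{teo:main}]
Let $G$ be the abstract group defined by~\eqref{E:rels}. By \S\ref{S:rels} and Corollary~\ref{C:gens} there is a surjection $G\to\Delta$; let $K$ be its kernel. The relations (R1)--(R3) define a homomorphism $M\to G$ lifting the inclusion $M\subset\Delta$. We may thus regard $M$ as a subgroup of $G$, with $K\cap M=1$.

Let $\widetilde X$ be the graph with vertex set $G/M$ and with edges $\{gM,grM\}$ for $g\in G$. It is connected, because $M$ and $r$ generate $G$. The map $gM\mapsto go$ is a $G$-equivariant map $\pi$ from $\widetilde X$ to the $1$-skeleton of $X$.

Since $r^2=1$, the neighbors of the vertex $M$ of $\widetilde X$ are the cosets $mrM$ with $m\in M$. By (R4), the element $r$ centralizes $E$ in $G$, so $mrM$ depends only on the coset $mE$. There are therefore at most $240$ such neighbors, and $\pi$ maps them onto the $240$ neighbors~\eqref{E:nbrs} of $o$. By equivariance, $\pi$ is bijective on the neighbors of every vertex, so it is a covering of graphs. The group $K$ acts simply transitively on its fibers, so the covering is regular.

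By (R5), the vertices $(ra_1)^jM$ and $(rs)^jM$ form closed lifts of the two standard cycles. Translating by $G$, the boundary of every $2$-cell of $X$ has a closed lift, and by regularity all its lifts are closed. Hence $\pi$ extends to a connected covering of $X$. By Proposition~\ref{P:simply} this covering has degree one, so $K=1$. The last assertion of the theorem is Corollary~\ref{C:gens}.
\end{proof}

\section{The fundamental group of a closed manifold}\label{sec:manifold}

We now pass to a torsion-free subgroup of $\Delta$.

\subsection{Reduction modulo $\sqrt5$}
The elements $\alpha,\beta,\alpha\beta$ have norm $1$ and reduced traces $\ph,1,0$. It follows that $1,\alpha,\beta,\alpha\beta$ is a $\ZZ[\ph]$-basis of $\Ic$, whose multiplication table is determined by these traces. Consider the assignment
$$
\ph\mapsto3,\qquad\alpha\mapsto\begin{pmatrix}-1&-1\\0&-1\end{pmatrix},\qquad\beta\mapsto\begin{pmatrix}1&1\\-1&0\end{pmatrix}.
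$$
These two matrices and their product have determinant $1$ and traces $3,1,0$ in $\FF_5$, and together with the identity they form a basis of $M_2(\FF_5)$. We thus obtain an isomorphism $\Ic/\sqrt5\,\Ic\cong M_2(\FF_5)$. Applied entrywise, it gives a homomorphism $\Delta\to\GL_6(\FF_5)$. We denote its kernel by $\Gamma$ and its image by $Q$. So $Q$ is the finite group generated by six explicit $6\times6$ matrices. (By strong approximation $Q\cong\Sp_6(\FF_5)$, but the argument does not use this.)

\begin{lem}\label{L:torsionfree}
The group $\Gamma$ is torsion-free.
\end{lem}

\begin{proof}
This is Minkowski's argument. Let $\gamma\in\Gamma$ have finite order, and let $\lambda$ be an eigenvalue of $\gamma$ acting on the $\ZZ[\ph]$-module $\Ic^3$. Then $\lambda$ is a root of unity, and $(\lambda-1)/\sqrt5$ is an algebraic integer. All its conjugates have absolute value at most $2/\sqrt5<1$, so it vanishes. Hence $\gamma=1$.
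\end{proof}

Consequently $Y:=\Gamma\backslash\mathbf H^2_\HH$ is a closed negatively curved $8$-manifold, and $\pi_1(Y)=\Gamma$ has property~(T).

\subsection{The presentation}
Let $A$ be the ordered alphabet $(a_0,b_0,a_1,b_1,s,r)$, and let $\mathcal R$ be the set of $21$ relators given by~\eqref{E:rels}. For $q\in Q$, let $\omega_q$ be the lexicographically first among the shortest positive words in $A$ representing $q$. Introduce a symbol $x_{q,t}$ for each $q\in Q$ and $t\in A$. To each $q\in Q$ and each word $\omega$ in $A^{\pm1}$ we attach a word $x(q,\omega)$ in these symbols by the rules
$$
x(q,t)=x_{q,t},\qquad x(q,t^{-1})=x_{qt^{-1},t}^{-1},\qquad x(q,\omega_1\omega_2)=x(q,\omega_1)\,x(q\omega_1,\omega_2).
$$

\begin{teo}\label{teo:manifold}
The fundamental group of the closed quaternionic hyperbolic manifold $Y$ has the presentation
$$
\pi_1(Y)=\bigl\langle\,x_{q,t}\ \ (q\in Q,\ t\in A)\ \bigm|\ x(1,\omega_q),\ \ x(q,\varrho)\ \ (q\in Q,\ \varrho\in\mathcal R)\,\bigr\rangle .
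$$
\end{teo}

\begin{proof}
The set of words $\omega_q$ is closed under taking prefixes, so it is a Schreier transversal for $\Gamma$ in $\Delta$. The relators $x(1,\omega_q)$ say exactly that the generators lying on the corresponding spanning tree of the Cayley graph of $Q$ are trivial. The statement is therefore the Reidemeister--Schreier theorem~\cite[\S II.4]{LS} applied to Theorem~\ref{teo:main}.
\end{proof}

\appendix

\section{The pentagon estimate}\label{sec:estimate}

In this appendix we prove Lemma~\ref{L:pentagon}. We first establish an inequality in the complex plane, and then reduce the quaternionic statement to it. Angles are measured in degrees.

\subsection{An inequality in the plane}
Let $\Pi\subset\RR^2$ be the convex polygon defined by
\begin{equation}\label{E:Pi}
p\ge\ph^{-1},\quad q\ge\ph^{-1},\quad\ph p+q\ge\ph^2,\quad p+\ph q\ge\ph^2,\quad p+q\le\ph^2 .
\end{equation}
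Its vertices are $(1,1)$, $(\ph^{-1},\ph)$, $(\ph,\ph^{-1})$, $(\ph^{-1},2)$ and $(2,\ph^{-1})$. In particular $p,q\le2<\ph^2$ on $\Pi$.

\begin{lem}\label{L:plane}
For $(p,q)\in\Pi$, $0\le\theta\le22.25^\circ$ and $\eta\in\{-28^\circ,16.5^\circ\}$, we have
$$
F(p,q;\theta,\eta):=\bigl|\ph^2-pe^{i\theta}-qe^{i\eta}\bigr|^2<1 .
$$
\end{lem}

\begin{proof}
The number $c=\ph^2-qe^{i\eta}$ has positive real part. Hence, for fixed $p,q,\eta$, the value of $F$ increases with $|\theta-\arg c|$, and it suffices to consider $\theta=0$ and $\theta=22.25^\circ$. For $\theta=0$ the value of $F$ increases with $|\eta|$, so only $\eta=-28^\circ$ matters. For fixed angles $F$ is convex in $(p,q)$, so it suffices to consider the vertices of $\Pi$. This leaves fifteen values, which to three decimals are:
$$
\renewcommand*{\arraystretch}{1.25}
\begin{array}{l|ccccc}
(\theta,\eta)\ \backslash\ (p,q)&(1,1)&(\ph^{-1},\ph)&(\ph,\ph^{-1})&(\ph^{-1},2)&(2,\ph^{-1})\\\hline
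(0,\,-28^\circ)&0.761&0.903&0.291&0.936&0.089\\
(22.25^\circ,\,-28^\circ)&0.664&0.657&0.434&0.575&0.267\\
(22.25^\circ,\,16.5^\circ)&0.977&0.726&0.900&0.660&0.901
\end{array}
$$
They can be checked from $\ph\approx1.61803$ and the approximations
$$
(0.92554,\ 0.37865),\qquad(0.88295,\ 0.46947),\qquad(0.95882,\ 0.28402)
$$
to the cosine and sine of $22.25^\circ$, $28^\circ$ and $16.5^\circ$. All fifteen are less than $0.98$.
\end{proof}

\subsection{The proof of Lemma~\ref{L:pentagon}}
Write $\rho_i=|y_i|$. We first claim that
\begin{equation}\label{E:rhosum}
\rho_1+\rho_2\ge\ph .
\end{equation}
Otherwise $(\rho_1,\rho_2)$ would lie in the triangle with vertices $(\ph^{-1},\ph^{-1})$, $(1,\ph^{-1})$, $(\ph^{-1},1)$, and not on the side joining the last two. By convexity this would give $\rho_1^2+\rho_2^2<1+\ph^{-2}$, contrary to the hypothesis.

Next we claim that both $(\ph\rho_1,\rho_2)$ and $(\rho_1,\ph\rho_2)$ lie in $\Pi$. For $(p,q)=(\ph\rho_1,\rho_2)$, the first two inequalities in~\eqref{E:Pi} are clear. The next two follow from~\eqref{E:rhosum}:
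$$
\ph p+q=\ph\rho_1+(\rho_1+\rho_2)\ge1+\ph=\ph^2,\qquad p+\ph q=\ph(\rho_1+\rho_2)\ge\ph^2 .
$$
The last follows from Cauchy--Schwarz, as $(p+q)^2\le(\ph^2+1)\ph<\ph^4$. The same argument, with the indices exchanged, applies to $(\rho_1,\ph\rho_2)$.

We now choose $u_2$. Since $u_1$ is optimal, Lemma~\ref{L:cover} shows that $w_1$ makes an angle $\theta\le22.25^\circ$ with the positive real axis. Identify a subfield of $\HH$ containing $\RR$ and $w_1$ with $\CC$, in such a way that $w_1=\rho_1e^{i\theta}$ with $\theta\geq0$. Let $d\in\CC$ be the unit vector of argument $-5.75^\circ$. Applying Lemma~\ref{L:cover} to $y_2\bar d$, we find $u_2\in U$ such that the unit quaternion $e:=u_2y_2/\rho_2$ makes an angle of at most $22.25^\circ$ with $d$. Note that $e$ need not lie in $\CC$.

The angle between $w_2=\rho_2e$ and the positive real axis is then at most $28^\circ$, so
$$
|\ph-w_2|^2-1\le\rho_2^2-2\ph\cos(28^\circ)\,\rho_2+\ph .
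$$
By~\eqref{E:rhosum} and the hypotheses, $\ph/2\le\rho_2\le\sqrt\ph$. The right-hand side is convex in $\rho_2$, and its values at these two endpoints are $-0.039\ldots$ and $-0.398\ldots$. This proves the first inequality of the lemma.

The remaining two inequalities have the form $|c-qe|<1$, where $c=\ph^2-pe^{i\theta}$ and $(p,q)$ is one of the two points of $\Pi$ found above. Here $c\in\CC$ has positive real part. By the triangle inequality on the sphere,
$$
\angle(c,e)\le\angle(c,d)+22.25^\circ<180^\circ .
$$
The middle term is the angle between $c$ and one of the two unit vectors obtained by rotating $d$ through $\pm22.25^\circ$ inside $\CC$. These are the vectors $e^{i\eta}$ with $\eta\in\{-28^\circ,16.5^\circ\}$. For that choice of $\eta$, Lemma~\ref{L:plane} gives
$$
|c-qe|^2\le|c-qe^{i\eta}|^2=F(p,q;\theta,\eta)<1,
$$
which completes the proof. \qed

\section{A cocompact reflection group in $\Sp(3,1)$}\label{sec:three}

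The argument of Section~\ref{sec:conn} has enough room to give a result in the next dimension. We regard $a_1,b_1,s,r$ as elements of $\Delta_3$ acting trivially on the last coordinate, and we let $\hat s$ be the reflection exchanging $x_2$ and $x_3$.

\begin{pro}\label{P:three}
The five reflections $a_1,b_1,s,\hat s,r$ generate a subgroup of finite index in $\Delta_3$, and hence a cocompact lattice in $\Sp(3,1)$.
\end{pro}

\begin{proof}
Let $W$ be the group they generate. It contains the permutations of $x_1,x_2,x_3$ and the matrices $\diag(1,u,1,1)$ for $u\in U$. Let $x\in\Ic^4$ have norm $-\ph$, and suppose that $N=|x_0|^2>2\ph^4$. By~\eqref{E:sum},
$$
|y_1|^2+|y_2|^2+|y_3|^2>\ph-\tfrac12\ph^{-3}=\tfrac32 .
$$
After permuting coordinates we thus have $1/2<|y_1|^2<\ph$. For $u$ as in Lemma~\ref{L:descent}, the element $r\cdot\diag(1,u,1,1)\in W$ replaces $x_0$ by $(\ph-uy_1)x_0$, and so lowers $N$.

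By Lemma~\ref{L:gap}, every $W$-orbit of vectors of norm $-\ph$ therefore contains a vector with $N\le2\ph^4$. There are only finitely many such vectors, since their coordinates are bounded at both real places of $\QQ(\sqrt5)$. Hence $W$ has finitely many orbits on the $\Delta_3$-orbit of $(1,0,0,0)$. The stabilizer of this vector is finite, so $W$ has finite index in $\Delta_3$.
\end{proof}

\begin{thebibliography}{CCKW22}

\bibitem[All00a]{allcock1}
D.~Allcock, \emph{New complex- and quaternion-hyperbolic reflection groups}, Duke Math. J. \textbf{103} (2000), 303--333.

\bibitem[All00b]{allcock2}
D.~Allcock, \emph{The Leech lattice and complex hyperbolic reflections}, Invent. Math. \textbf{140} (2000), 283--301.

\bibitem[B\'S97]{BS}
W.~Ballmann and J.~\'Swi\k{a}tkowski, \emph{On $L^2$-cohomology and property (T) for automorphism groups of polyhedral cell complexes}, Geom. Funct. Anal. \textbf{7} (1997), 615--645.

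\bibitem[BB97]{BB}
M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem[Bro84]{brown}
K.~S. Brown, \emph{Presentations for groups acting on simply-connected complexes}, J. Pure Appl. Algebra \textbf{32} (1984), 1--10.

\bibitem[Bug84]{bugaenko}
V.~O. Bugaenko, \emph{Groups of automorphisms of unimodular hyperbolic quadratic forms over the ring $\ZZ[(\sqrt5+1)/2]$}, Moscow Univ. Math. Bull. \textbf{39} (1984), 6--14.

\bibitem[Cap17]{caprace}
P.-E. Caprace, \emph{A sixteen-relator presentation of an infinite hyperbolic Kazhdan group}, arXiv:1708.09772.

\bibitem[CCKW22]{CCKW}
P.-E. Caprace, M.~Conder, M.~Kaluba, and S.~Witzel, \emph{Hyperbolic generalized triangle groups, property (T) and finite simple quotients}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 3577--3637.

\bibitem[Con83]{conway}
J.~H. Conway, \emph{The automorphism group of the $26$-dimensional even unimodular Lorentzian lattice}, J. Algebra \textbf{80} (1983), 159--163.

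\bibitem[CS99]{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, third ed., Springer, 1999.

\bibitem[Cox73]{coxeter}
H.~S.~M. Coxeter, \emph{Regular polytopes}, third ed., Dover, 1973.

\bibitem[CM80]{CM}
H.~S.~M. Coxeter and W.~O.~J. Moser, \emph{Generators and relations for discrete groups}, fourth ed., Springer, 1980.

\bibitem[EK18]{EK}
V.~Emery and I.~Kim, \emph{Quaternionic hyperbolic lattices of minimal covolume}, arXiv:1802.07776.

\bibitem[Kos69]{kostant}
B.~Kostant, \emph{On the existence and irreducibility of certain series of representations}, Bull. Amer. Math. Soc. \textbf{75} (1969), 627--642.

\bibitem[LS77]{LS}
R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Mac64]{macbeath}
A.~M. Macbeath, \emph{Groups of homeomorphisms of a simply connected space}, Ann. of Math. (2) \textbf{79} (1964), 473--488.

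\bibitem[MP22]{MP}
A.~Mark and J.~Paupert, \emph{Presentations for cusped arithmetic hyperbolic lattices}, Algebr. Geom. Topol. \textbf{22} (2022), 3577--3626.

\bibitem[MPP21]{MPP}
A.~Mark, J.~Paupert, and D.~Polletta, \emph{Picard modular groups generated by complex reflections}, arXiv:2112.07797.

\bibitem[Whi36]{whitehead}
J.~H.~C. Whitehead, \emph{On equivalent sets of elements in a free group}, Ann. of Math. (2) \textbf{37} (1936), 782--800.

\end{thebibliography}

\end{document}
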